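\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{\bf An Elementary Proof of Saari's Conjecture for Elliptical Motions and Its Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Yu and Zhang proved Saari's conjecture for $N$-body motions of the form $a\cos\theta(t)+b\sin\theta(t)$ by means of Fourier expansions and Kronecker's theorem. We give a proof in a few lines, based on the fact that a nonzero rational function has finitely many zeros. No hypothesis on $\theta$ is needed. Their description of the planar action minimizers follows, and the same idea proves their theorem on the Planetary Restricted Problem without Bessel functions or any discussion of the periods.\\

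{\bf AMS Subject Classification} 70F10, 70F15, 70G75.

\section{Introduction}

Saari's conjecture \cite{Saari} dates from 1970 and reads: {\it a solution of the Newtonian $N$-body problem with constant moment of inertia is a relative equilibrium.}

The planar three-body case was settled by McCord \cite{McCord} for equal masses and by Moeckel \cite{Moeckel} for all masses, and the collinear case by Diacu, P\'erez-Chavela and Santoprete \cite{DPS}. Recent preprints treat four equal masses in the plane \cite{MC} and the planar circular restricted $N$-body problem \cite{Zhou}. A proof of the whole conjecture is announced in \cite{Tibboel}; we have not examined it and do not use it.

Yu and Zhang \cite{YZ,YZ2} proved the conjecture for {\it elliptical motions} $q(t)=a\cos\theta(t)+b\sin\theta(t)$. This case matters in the calculus of variations. Chenciner and Desolneux \cite{CD} had identified the minimizers of the action among planar loops of mean zero under a finiteness hypothesis on central configurations, and the elliptical case of the conjecture removes that hypothesis.

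The difficulty is to show that the mutual distances are constant when the force function is. In \cite{YZ} each reciprocal distance is expanded in a Fourier series, the coefficients are computed as infinite series, and Kronecker's theorem is used to align their phases. The planetary analogue requires, in addition, the asymptotics of Bessel functions and a separation of incommensurable periods. This is the only earlier proof that we know. (Our comparisons are with the preprint \cite{YZ}; we have not seen the journal version \cite{YZ2}.)

We replace all of this by one observation. {\it The terms of the force function that are not constant tend to zero simultaneously as $\theta\to\ii\infty$. So their sum, if constant, is zero, which is impossible for a sum of positive terms.} For elliptical motions, a product over the signs of the square roots turns this into elementary algebra.

The ingredients have precedents. The product over signs is the classical way of removing radicals, and Erd\'elyi, Rosenblatt and Rosenblatt \cite{ERR} apply it to fields of point charges. Following a constant potential into the complex domain, and comparing its limit with its positive real value, is an idea that we recall from the work of Albouy and Kaloshin \cite{AK} on central configurations. Complex curves of constant potential also appear in \cite{EP,MC,Zhou}, where one has to study cancellations at the zeros of the distances. Our contribution is to notice that in the present problems there is a single point at which all the varying distances are infinite, so that there is no cancellation to study.

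Let $N\geq2$ and $m_1,\ldots,m_N>0$. We use the barycentric configuration space $\mathcal{X}_d=\{q\in(\R^d)^N:\sum m_iq_i=0\}$, and put
\[
r_{jk}=|q_j-q_k|,\quad U=\sum_{j<k}\frac{m_jm_k}{r_{jk}},\quad I=\sum_i m_i|q_i|^2,\quad K=\frac12\sum_i m_i|\dot q_i|^2 .
\]
A {\it solution} is a collision-free curve in $\mathcal{X}_d$, defined on an interval, which satisfies $m_i\ddot q_i=\partial U/\partial q_i$. The energy $H=K-U$ is conserved, and the Lagrange--Jacobi identity is
\begin{equation}\label{LJ}
\ddot I=4K-2U=4H+2U .
\end{equation}

{\bf Definition.} A collision-free $q\in\mathcal{X}_d$ is a {\it central configuration} if $\partial U/\partial q_i=-\lambda m_iq_i$ for all $i$; by homogeneity, $\lambda=U/I$. A {\it relative equilibrium} is a solution along which all the $r_{jk}$ are constant (see \cite{AC}).\\

{\bf Section 2} recalls the Planetary Restricted Problem, and {\bf Section 3} states the results. {\bf Section 4} contains three lemmas, the first of which is the heart of the paper. The results are deduced in {\bf Section 5}.

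\section{Saari's Conjecture for the Planetary Restricted Problem}

When the planets attract neither each other nor the sun, their heliocentric positions satisfy, in suitable units,
\begin{equation}\label{planets}
\ddot x_i=-\frac{x_i}{|x_i|^3},\qquad i=1,\ldots,N.
\end{equation}
The moment of inertia is $I_0=\sum\widetilde m_i|x_i|^2$, where the $\widetilde m_i>0$ are the rescaled masses. The conjecture, as formulated in \cite{YZ}, is that $I_0$ is constant only when all the orbits are circles.

We need two textbook facts about (\ref{planets}). First, the energy $h_i=\frac12|\dot x_i|^2-1/|x_i|$ of each planet is conserved, so that
\begin{equation}\label{LJ0}
\ddot I_0=4\sum_i\widetilde m_ih_i+2\sum_i\frac{\widetilde m_i}{|x_i|}.
\end{equation}
Second, a maximal solution $x_i$ which stays bounded and away from the origin is an ellipse, with
\begin{equation}\label{kepler}
|x_i|=\rho_i(1-e_i\cos E_i),\qquad E_i-e_i\sin E_i=n_i(t-t_i),
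\end{equation}
where $\rho_i>0$, $n_i>0$ and $0\leq e_i<1$. If $e_i=0$, the motion is circular and uniform.

\section{Main Results}

The following are the four main results of \cite{YZ}, with slightly sharper statements.

\begin{theorem}\label{elliptical}
Let $a,b\in\mathcal{X}_d$, let $\theta(t)$ be any real function, and suppose that
\[
q_i(t)=a_i\cos\theta(t)+b_i\sin\theta(t),\qquad i=1,\ldots,N,
\]
is a solution with constant moment of inertia. Then it is a relative equilibrium. More precisely, $q_i(t)=\exp((\omega t+\theta_0)J)\,a_i$ for some constants $\omega,\theta_0$, where $J$ is a linear isometry of the span of the $a_i$ and $b_i$, with $J^2=-\mathrm{Id}$.
\end{theorem}

{\bf Remark.} In \cite{YZ} the motion is periodic and the range of $\theta$ contains an interval $[\varphi,\varphi+\pi]$. Under those hypotheses $a,b\in\mathcal{X}_d$ is automatic: the center of mass of a periodic solution is at rest, and it changes sign when $\theta$ passes from $\varphi$ to $\varphi+\pi$.

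\begin{corollary}\label{central}
A solution with constant moment of inertia whose configuration is central at every instant is a relative equilibrium.
\end{corollary}

\begin{theorem}\label{planetary}
If $I_0$ is constant along a solution of (\ref{planets}), then every planet moves uniformly on a circle centered at the sun.
\end{theorem}

For the last result, fix $T>0$, put $\mathbb{T}=\R/T\mathbb{Z}$, and let
\[
\mathcal{A}(q)=\int_{\mathbb{T}}(K+U)\,dt,\qquad
\mathcal{S}=\Big\{q\in H^1(\mathbb{T},(\R^2)^N):\int_{\mathbb{T}}q\,dt=0\Big\}.
\]
We identify $\R^2$ with $\mathbb{C}$.

\begin{theorem}\label{minimize}
Let $\omega=2\pi/T$. The minimizers of $\mathcal{A}$ on $\mathcal{S}$ are exactly the relative equilibria $q(t)=\exp(\pm\ii\omega t)\,a$, where $a\in\mathcal{X}_2$ minimizes $IU^2$ and is scaled so that $U(a)=\omega^2I(a)$.
\end{theorem}

\section{Some Lemmas}

\begin{lemma}\label{key}
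Let $a,b\in(\R^d)^N$. Suppose that $U(a\cos\theta+b\sin\theta)$ takes the same finite value for infinitely many $\theta\in[0,2\pi)$. Then the mutual distances of $a\cos\theta+b\sin\theta$ do not depend on $\theta\in\R$.
\end{lemma}
{\bf Proof of Lemma \ref{key}:}

Put $z=\exp(2\ii\theta)$. Each $r_{jk}^2$ is a real quadratic form in $\cos\theta$ and $\sin\theta$, so
\[
r_{jk}^2=A_{jk}+B_{jk}z+\overline{B}_{jk}z^{-1}
\]
with constant coefficients. Suppose that some $B_{jk}\neq0$, and let $u_1,\ldots,u_n$ be the terms $m_jm_k/r_{jk}$ for which $B_{jk}\neq 0$. The other terms of $U$ are constant, so there is a number $C>0$ such that $u_1+\cdots+u_n=C$ for infinitely many $z$. The square of each $u_l$ has the form
\[
u_l^2=\frac{m_j^2m_k^2\,z}{B_{jk}z^2+A_{jk}z+\overline{B}_{jk}},
\]
which is a rational function of $z$ vanishing at $z=0$. Now consider the product over all $2^n$ choices of signs,
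\[
F=\prod_{\pm}\,(C\pm u_1\pm\cdots\pm u_n).
\]
It is even in each $u_l$, so it is a polynomial in $u_1^2,\ldots,u_n^2$, with constant term $C^{2^n}$. Hence $F$ is a rational function of $z$ with $F(0)=C^{2^n}\neq0$. But $F$ has infinitely many zeros, because of the factor $C-u_1-\cdots-u_n$. This is a contradiction, so every $B_{jk}=0$. \done

{\bf Remark.} The analytic form of this argument gives more. Call a finite sum $\sum c_\nu\exp(\ii\nu t)$ with real frequencies $\nu$, which is real for real $t$, a {\it trigonometric sum}. Let $\alpha>0$, and let all the coordinates of $q(t)$ be trigonometric sums. {\it If $\sum m_jm_kr_{jk}^{-\alpha}$ agrees with a trigonometric sum on a collision-free open interval, then all the $r_{jk}$ are constant.} This contains the extension remarked on in \cite{YZ}. By (\ref{LJ}), it also proves Saari's conjecture for every motion with finitely many harmonics.

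Indeed, a nonconstant trigonometric sum has a negative frequency, so its modulus tends to infinity as $\im t\to+\infty$. Suppose that some $r_{jk}$ are nonconstant. The sum of the corresponding terms is positive on the interval, and agrees there with a trigonometric sum $W$. The entire functions $r_{jk}^2$ have countably many zeros, so some vertical line through the interval avoids them all. Each nonconstant term continues analytically along this line and tends to $0$ as $\im t\to+\infty$. So does $W$, which forces $W\equiv0$, a contradiction.\\

The next lemma is standard linear algebra (compare \cite{AC}). It serves only to identify the rigid motion as a rotation.

\begin{lemma}\label{rotation}
Let $a,b\in\mathcal{X}_d$, and suppose that the mutual distances of $q=a\cos\theta+b\sin\theta$ do not depend on $\theta$. Then the span of the $a_i$ and $b_i$ has a linear isometry $J$ with $J^2=-\mathrm{Id}$ and $q_i=\exp(\theta J)\,a_i$ for all $i$ and $\theta$.
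\end{lemma}
{\bf Proof of Lemma \ref{rotation}:}

We have $2(q_i-q_k)\cdot(q_j-q_l)=r_{il}^2+r_{kj}^2-r_{ij}^2-r_{kl}^2$. Averaging over $k$ and $l$, with the masses as weights, shows that $q_i\cdot q_j$ does not depend on $\theta$. This means that
\[
a_i\cdot a_j=b_i\cdot b_j,\qquad a_i\cdot b_j=-b_i\cdot a_j .
\]
So the lists $(a_1,\ldots,a_N,b_1,\ldots,b_N)$ and $(b_1,\ldots,b_N,-a_1,\ldots,-a_N)$ have the same Gram matrix, and $Ja_i=b_i$, $Jb_i=-a_i$ defines the required isometry. \done

The last lemma is needed only for the planets. It shows that a Keplerian radius also becomes infinite at imaginary infinity.

\begin{lemma}\label{strip}
Let $0<e<1$ and $p\in\mathbb{Z}$, and let $E(\tau)$ be the real solution of $E-e\sin E=\tau$ for $p\pi<\tau<(p+1)\pi$. Then $1/(1-e\cos E(\tau))$ extends holomorphically to the strip $S=\{p\pi<\re\tau<(p+1)\pi\}$, and tends to $0$ there as $\im\tau\to\infty$.
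\end{lemma}
{\bf Proof of Lemma \ref{strip}:}

Let $g(w)=w-e\sin w$, where $w=x+\ii y$. This map has three properties.
\begin{itemize}
\item $g'=1-e\cos w$ has no zero in $S$. Indeed, it is positive if $y=0$, and otherwise $\im g'=e\sin x\sinh y\neq0$.
\item $g$ maps $\partial S$ into $\partial S$, since $\re g=x-e\sin x\cosh y$.
\item $|g(w)|\geq e|\sinh y|-|w|\to\infty$ as $w\to\infty$ in $\overline S$.
\end{itemize}
Hence $g:S\cap g^{-1}(S)\to S$ is a proper local biholomorphism, and therefore a covering. The real function $E$ maps $(p\pi,(p+1)\pi)$ into itself. Since $S$ is simply connected, $E$ extends to a holomorphic map $E:S\to S$ with $g(E(\tau))=\tau$, and $1-e\cos E=g'(E)\neq0$.

Finally, with $y=\im E(\tau)$ we have $|\im\tau|\leq|y|+e|\sinh y|$. So $\im\tau\to\infty$ forces $|y|\to\infty$, and then $|\cos E|\geq|\sinh y|\to\infty$. \done

\section{The Proofs of Main Results}

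{\bf Proof of Theorem \ref{elliptical}:}

By (\ref{LJ}), $U$ is constant and $2K=U>0$. In particular $q$ is not at rest, so $\theta(t)$ takes infinitely many values modulo $2\pi$. By {\bf Lemma \ref{key}}, the mutual distances are constant, and $q$ is a relative equilibrium.

By {\bf Lemma \ref{rotation}}, $q(t)$ lies on the curve $\{\exp(sJ)a:s\in\R\}$, which is a round circle for the norm $\sqrt I$. Its speed $\sqrt{2K}$ in this norm is constant, so it runs along the circle uniformly. \done

{\bf Proof of Corollary \ref{central}:}

By (\ref{LJ}), $\lambda=U/I$ is a positive constant. Then $\ddot q=-\lambda q$, so $q=a\cos(\sqrt\lambda\,t)+b\sin(\sqrt\lambda\,t)$ with $a,b\in\mathcal{X}_d$, and {\bf Theorem \ref{elliptical}} applies. \done

{\bf Proof of Theorem \ref{planetary}:}

By analyticity, $I_0$ is constant on the maximal interval of existence, and by (\ref{LJ0}) so is $\sum\widetilde m_i/|x_i|$. Every $x_i$ is therefore bounded and stays away from the origin. So the solution exists for all time, and (\ref{kepler}) holds.

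Suppose that some $e_i>0$. The planets with $e_i=0$ contribute constants, so
\[
\sum_{i:\,e_i>0}\frac{\widetilde m_i}{\rho_i(1-e_i\cos E_i)}\equiv C>0 .
\]
Choose an interval $t'<t<t''$ on which none of the numbers $n_i(t-t_i)$ is a multiple of $\pi$. By {\bf Lemma \ref{strip}}, each term of the sum extends holomorphically to the strip $t'<\re t<t''$ and tends to $0$ as $\im t\to\infty$. By the identity theorem, the sum equals $C$ throughout the strip. Hence $C=0$, a contradiction. \done

{\bf Proof of Theorem \ref{minimize}:}

The lower bound below is that of \cite{CD,YZ}. The scale-invariant function $IU^2$ attains a minimum $\mu$ on $\mathcal{X}_2$, because the set $\{I=1\}$ is compact and $U\to\infty$ at collisions. Translating the center of mass to the origin preserves $U$ and lowers $I$. So $IU^2\geq\mu$ for every collision-free configuration in $(\R^2)^N$, with equality only in $\mathcal{X}_2$.

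Let $q\in\mathcal{S}$ have finite action. Wirtinger's inequality and the inequality of the arithmetic and geometric means give
\[
\mathcal{A}(q)\geq\frac12\int_{\mathbb{T}}(\omega^2I+U+U)\,dt
\geq\frac32\int_{\mathbb{T}}(\omega^2IU^2)^{1/3}dt
\geq\frac32\,T(\omega^2\mu)^{1/3}.
\]
Equality holds throughout if and only if

(i) $q(t)=a\cos\omega t+b\sin\omega t$ for some $a,b\in(\R^2)^N$, and

(ii) $U=\omega^2I$ and $IU^2=\mu$ for almost every $t$.

The loops in the statement exist and satisfy (i) and (ii), so the bound is attained. They are solutions, because a minimizer $a$ of $IU^2$ is a critical point of it, hence a central configuration, with $\lambda=U/I=\omega^2$.

Conversely, let $q$ be a minimizer. By (ii), $q(t)\in\mathcal{X}_2$ and $U^3=\omega^2\mu$ for almost every $t$. Thus $a,b\in\mathcal{X}_2$, and {\bf Lemmas \ref{key}} and {\bf \ref{rotation}} give $q(t)=\exp(\omega tJ)\,a$. Here $J$ is an isometry of a nonzero subspace of $\R^2$ with $J^2=-\mathrm{Id}$, so it is multiplication by $\pm\ii$. By (ii) again, $a$ minimizes $IU^2$ and $U(a)=\omega^2I(a)$. \done

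\begin{thebibliography}{99}

\bibitem{AC} A. Albouy and A. Chenciner, Le probl\`eme des $n$ corps et les distances mutuelles, Invent. Math. 131 (1998), 151--184.

\bibitem{AK} A. Albouy and V. Kaloshin, Finiteness of central configurations of five bodies in the plane, Ann. of Math. 176 (2012), 535--588.

\bibitem{CD} A. Chenciner and N. Desolneux, Minima de l'int\'egrale d'action et \'equilibres relatifs de $n$ corps, C. R. Acad. Sci. Paris S\'er. I 326 (1998), 1209--1212.

\bibitem{DPS} F. Diacu, E. P\'erez-Chavela and M. Santoprete, Saari's conjecture for the collinear $n$-body problem, Trans. Amer. Math. Soc. 357 (2005), 4215--4223.

\bibitem{EP} A. Enciso and D. Peralta-Salas, The finiteness conjecture for equilibria of electric fields generated by point charges of one sign, arXiv:2609.03965.

\bibitem{ERR} T. Erd\'elyi, J. Rosenblatt and R. Rosenblatt, The zero set of an electric field from a finite number of point charges, arXiv:2106.04706.

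\bibitem{McCord} C. McCord, Saari's conjecture for the planar three-body problem with equal masses, Celestial Mech. Dynam. Astronom. 89 (2004), 99--118.

\bibitem{MC} A. Mitra and P. M. Cao, Saari's conjecture for four equal masses in the plane, arXiv:2612.01111.

\bibitem{Moeckel} R. Moeckel, A computer-assisted proof of Saari's conjecture for the planar three-body problem, Trans. Amer. Math. Soc. 357 (2005), 3105--3117.

\bibitem{Saari} D. Saari, On bounded solutions of the $n$-body problem, in: Periodic Orbits, Stability and Resonances, Reidel, Dordrecht, 1970, 76--81.

\bibitem{Tibboel} P. Tibboel, A proof of Saari's conjecture, arXiv:2212.09718.

\bibitem{YZ} X. Yu and S. Zhang, Saari's conjecture for elliptical type $N$-body problem and an application, arXiv:1308.2376.

\bibitem{YZ2} X. Yu and S. Zhang, Saari's conjecture for elliptical motions and minimizing solutions of the $N$-body problem, SIAM J. Math. Anal. 48 (2016), 709--724.

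\bibitem{Zhou} Q. Zhou, Equilibrium finiteness and Saari's conjecture for the planar circular restricted $N$-body problem, arXiv:2611.33570.

\end{thebibliography}

\end{document}
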